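\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\sw}{\sqsubseteq}
\newcommand{\nsw}{\not\sqsubseteq}
\newcommand{\N}{\mathbb{N}}
\newcommand{\frag}[2]{\Sigma_{#1,#2}}
\newcommand{\Fin}{\operatorname{Fin}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Existential Logic over the Subword Ordering]{Undecidability of
Existential Logic Over the Subword Ordering: A Short and Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We revisit the theorem of Halfon, Schnoebelen and Zetzsche that every
recursively enumerable set of numbers is existentially definable over the
subword ordering with constants, using two letters and only three
variables without alternation bound. Their proof defines concatenation and
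multiplication and then applies Matiyasevich's theorem.

We give a shorter proof that needs none of these three ingredients. It
reads a binary word as a multiset of numbers and uses a counting argument
to say that this multiset is closed under the steps of a counter machine.
\end{abstract}

\maketitle

\section{Introduction}

A word $u$ is a \emph{subword} of a word $v$, written $u\sw v$, when the
letters of $u$ occur in $v$ in the same order, possibly with gaps. For
instance, $aab\sw abab$, whereas $bba\nsw abab$.

\subsection*{The logic of subwords}
We are concerned with existential formulas that compare variables and fixed
words by $\sw$ and $\nsw$. A typical example is
\[ \exists s\colon\ b\nsw s\ \wedge\ s\sw v\ \wedge\ s\nsw u, \]
which over the alphabet $\{a,b\}$ says that $v$ has more $a$'s than $u$.

\subsection*{State of the art}
Without constants, the $\Sigma_1$ theory of the subword ordering is
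decidable~\cite{Kuske} and the $\Sigma_2$ theory is not~\cite{KS}. Halfon,
Schnoebelen and Zetzsche~\cite[Theorem~3.3]{HSZ} discovered that with
constants, $\Sigma_1$ formulas over two letters define $\{a^k\mid k\in S\}$
for every recursively enumerable $S\subseteq\N$. Their formulas lie in the
fragment $\frag13$, where all variables but three range over words with a
bounded number of letter alternations. They also showed that $\frag12$ is
decidable. Their proof of the definability theorem has nineteen steps, the
last of which invokes Matiyasevich's theorem~\cite{Mat}.

Baumann, Ganardi, Thinniyam and Zetzsche~\cite{BGTZ} later defined all
recursively enumerable relations over alphabets with at least three
letters. Their argument avoids Diophantine equations, but it needs the
third letter and imports concatenation and letter counting
from~\cite{HSZ}. For two letters we know of no earlier proof besides the
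original one.

\subsection*{Summary of results}
We prove the theorem of~\cite{HSZ} in full, with two letters and in
$\frag13$. The only result we assume is that counter machines accept all
recursively enumerable sets.

The idea is to record each $b$ of a word by the number of $a$'s to its
left. Words become multisets of numbers. Between words with equally many
$a$'s, the subword ordering becomes inclusion, and prefixing $a^d$ becomes
translation by $d$. Now let $f$ be a piecewise translation of the integers.
The universal statement ``$f$ maps every element of $X$ into $X$'' has an
existential certificate: guess a part of $X$ in each piece, check that its
translate is contained in $X$, and check that the sizes of the parts add up
to the size of $X$. We use this certificate twice, first to compute
remainders and then to run a counter machine.

All this requires very little about words: we have to count letters and to
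pad a word with $a$'s. Four short formulas provide that.
Table~\ref{tab} compares the two proofs. For a reader who is content to use
Matiyasevich's theorem, we also show that the same four formulas yield
multiplication in a few lines, again without general concatenation.

\begin{table}[ht]
\begin{tabular}{l|cc}
 & steps in \cite{HSZ} & steps here\\ \hline
successor & 1--6 & 1\\
counting, padding, addition & 7--13 & 2--4\\
prefixes, concatenation, multiplication & 14--18 & not needed\\
multisets, orbits, remainders & not needed & 5--7\\
final reduction & 19 & 8\\ \hline
reduction from & Diophantine equations & counter machines
\end{tabular}
\medskip
\caption{The two proofs of Theorem~\ref{main}.}\label{tab}
\end{table}

\subsection*{Related work}
Our first four steps build on ideas of~\cite{HSZ}, although we use none of
its statements. Step~1 lengthens the chain of inequalities of their step~2
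by one link, which makes their steps~3--6 unnecessary. Step~2 is their way
of counting letters, and step~4 uses their word $a^mba^n$ for addition.
That equal numbers of one letter force an embedding to proceed block by
block is exploited in both~\cite{HSZ} and~\cite{BGTZ}.

Describing a computation of a counter machine by a set of numbers is
classical, for example in Presburger arithmetic with a unary
predicate~\cite{Downey,HVW}. So is storing counter values as digits in a
guessed base~\cite{JM}. A recent application of the theorem of~\cite{HSZ}
is the undecidability of path ordering constraints with non-total
precedences~\cite{End}.

\subsection*{Outline of the paper}
Section~\ref{sec-basics} fixes the conventions and Section~\ref{sec-undec}
contains the whole proof. Section~\ref{sec-mult}, on multiplication, is
optional.

\section{Subwords and their logic}\label{sec-basics}

Let $A=\{a_1,\dots,a_n\}$ be an alphabet. We write $\varepsilon$ for the
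empty word and $|u|_c$ for the number of occurrences of the letter $c$ in
$u$.

\subsection*{Bounding alternations}
A $\Sigma_1$ formula is built with $\wedge$, $\vee$ and $\exists$ from
literals $s\sw t$ and $s\nsw t$, where $s$ and $t$ are variables or
constants from $A^*$. Equality abbreviates two such literals. A variable is
\emph{(alternation) bounded} if it is restricted to
$(a_1^*\cdots a_n^*)^\ell$ for a fixed $\ell$. The fragment $\frag13$
consists of the $\Sigma_1$ formulas with at most three unbounded variables.
As in~\cite{HSZ}, the same variable may be quantified many times.

Call a predicate \emph{expressible} if it is defined by a $\Sigma_1$
formula in which no subformula has more than three free unbounded
variables. Renaming the quantified variables from the outside in turns such
a formula into a $\frag13$ formula. Note that the \emph{composition}
$\exists z\colon R(x,z)\wedge R'(z,y)$ of two expressible relations is
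expressible, also when they have further bounded arguments. An expressible
function $g$ with alternation bounded values may be used as a term, since
$R(g(u))$ abbreviates $\exists t\colon t=g(u)\wedge R(t)$.

\subsection*{Two letters}
Given distinct letters $a,b\in A$, the literals $c\nsw x$ for the other
letters $c$ confine a variable $x$ to $\{a,b\}^*$. We can impose this on
every variable, so from now on $A=\{a,b\}$. Exchanging the two letters and
reversing words are automorphisms of $(A^*,\sw)$. Hence each predicate we
express comes with its symmetric versions.

Our bounded variables range over the following languages and their
symmetric versions:
\begin{align*}
t\in a^* &\iff b\nsw t,\\
t\in a^*ba^* &\iff b\sw t\ \wedge\ bb\nsw t,\\
t\in a^*ba^k &\iff t\in a^*ba^*\ \wedge\ ba^k\sw t\ \wedge\ ba^{k+1}\nsw t
 \qquad(k\text{ fixed}).
\end{align*}
A number $n\in\N$ is represented by the word $a^n$, so numerical variables
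are bounded.

\section{Undecidability}\label{sec-undec}

A \emph{counter machine} has counters $c_1,\dots,c_r$ with values in $\N$
and finitely many states, numbered from $0$. Each state carries exactly one
instruction, of one of three kinds:
\begin{itemize}
\item increment $c_i$ and go to $q'$;
\item if $c_i=0$ go to $q'$, otherwise decrement $c_i$ and go to $q''$;
\item halt.
\end{itemize}
A configuration is a tuple $(q,c_1,\dots,c_r)$, and the run on input $k$
starts in $(0,k,0,\dots,0)$.

\begin{fact}[\cite{SS,Minsky}]\label{minsky}
Every recursively enumerable subset of $\N$ is the set of inputs on which
some counter machine halts.
\end{fact}

\begin{theorem}[Halfon, Schnoebelen and Zetzsche]\label{main}
Suppose that $A$ has at least two letters, that $a\in A$, and that
$S\subseteq\N$ is recursively enumerable. Then $\{a^k\mid k\in S\}$ is
defined in $(A^*,\sw,(w)_{w\in A^*})$ by a $\frag13$ formula with one free
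variable. In particular, the truth of $\frag13$ sentences is undecidable.
\end{theorem}

\begin{proof}
We express a sequence of predicates. In steps~1--4, all quantified
variables are bounded.

\begin{enumerate}[label=(\arabic*),ref=\arabic*,wide,itemsep=\medskipamount]

\item\label{succ} \emph{Successor: ``$u\in a^*\wedge v=ua$''.}
For $u=a^m$ and $v=a^n$, take the formula
\[
\exists s\in a^*baaa\ \ \exists t\in a^*b\colon\quad
t\nsw s\ \wedge\ u\nsw t\ \wedge\ v\nsw u\ \wedge\ v\sw s .
\]
With $s=a^ibaaa$ and $t=a^jb$, its four literals read
\[ i<j<m<n\le i+3. \]
Such $i,j\in\N$ exist exactly when $n=m+1$ and $m\ge2$. We add the two
missing pairs $(\varepsilon,a)$ and $(a,aa)$ as disjuncts.

\item\label{count} \emph{Counting: ``$n=|u|_a$''.}
This is $a^n\sw u\wedge a^{n+1}\nsw u$. Hence we can express
$|u|_a=|v|_a$ and, by symmetry, $|u|_b=|v|_b$. We also obtain the terms
$a^nb$ and $ba^n$, as the unique words of $a^*b$ and of $ba^*$ with $n$
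letters $a$.

\item\label{pad} \emph{Padding: ``$v\in ua^*$''.}
Take
\[
u\sw v\ \wedge\ \Bigl(b\nsw v\ \vee
\bigwedge_{c\in\{a,b\}}\exists s\in c^*\colon\ sb\sw u\ \wedge\ scb\nsw v\Bigr),
\]
where the terms $sb$ and $scb$ come from steps~\ref{succ} and~\ref{count}.
The formula is plainly correct if $v\in a^*$. Otherwise, both the formula
and the predicate require $u$ to contain $b$, so write $u=u'ba^i$ and
$v=v'ba^j$. For every word $w$ we have $wb\sw u$ if and only if $w\sw u'$,
and likewise for $v$. Thus $u\sw v$ implies $u'\sw v'$, and the conjunct
for $c$ says $|v'|_c\le|u'|_c$. The formula therefore holds exactly when
$u'=v'$ and $i\le j$. By symmetry, we can also express ``$v\in a^*u$''.

\item\label{add} \emph{Addition: ``$p=m+n$''.}
Take
\[
\exists t\in a^*ba^*\colon\quad
t\in (a^mb)a^*\ \wedge\ t\in a^*(ba^n)\ \wedge\ |t|_a=p,
\]
in which the first two conjuncts say $t=a^mba^n$. This gives all linear
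equations and inequalities with integer coefficients between numbers and
counts $|u|_a$. By symmetry it gives those between counts $|u|_b$. It also
gives ``$v=a^nu$'', as $v\in a^*u\wedge|v|_a=n+|u|_a$.

\item\label{shift} \emph{Multisets: ``$P(u)+d\subseteq P(v)$''.}
Let $P(u)$ be the multiset that contains, for each occurrence of $b$ in
$u$, the number of $a$'s to its left. For example, $P(baabba)=\{0,2,2\}$.
Every finite multiset over $\N$ arises in this way, $P(u)$ has size
$|u|_b$, and
\[ P(ua^n)=P(u),\qquad P(a^nu)=P(u)+n. \]
If $|x|_a=|y|_a$, an embedding of $x$ into $y$ must send the $i$-th $a$ to
the $i$-th $a$. In that case $x\sw y$ is equivalent to the multiset
inclusion $P(x)\subseteq P(y)$. Consequently, ``$P(u)\subseteq P(v)$'' is
the composition of the three expressible relations
\[ x\in ua^*,\qquad x\sw y\ \wedge\ |x|_a=|y|_a,\qquad y\in va^*. \]
Two more compositions give ``$P(a^mu)\subseteq P(a^nv)$'', that is,
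``$P(u)+m-n\subseteq P(v)$''. By step~\ref{add}, we can thus express
``$P(u)+d\subseteq P(v)$'' for every linear expression $d$ in numerical
variables, whatever the sign of its value.

\item\label{orbit} \emph{Finite orbits.}
Call a set $G\subseteq\N$ \emph{testable} if the predicate
\[ T_G(u)\colon\quad\text{``every element of $P(u)$ belongs to $G$''} \]
is expressible. The set may depend on numerical parameters, which are then
further free variables of one fixed formula. For testable $G$ we can
express ``$p\in G$'', as $T_G(a^pb)$. Testable sets are closed under
intersection. Intervals are testable, because $a^hb\nsw u$ tests $[0,h)$
and $\exists v\colon P(u)-\ell\subseteq P(v)$ tests $[\ell,\infty)$.

Let $G_1,\dots,G_m$ be pairwise disjoint testable sets, let $d_1,\dots,d_m$
be linear expressions in the parameters, and let $f$ be the partial map
given by $f(p)=p+d_j$ for $p\in G_j$. Write $\Fin(f)$ for the set of those
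$p$ whose iterates $p,f(p),f^2(p),\dots$ are all defined and form a finite
set. \emph{We claim that $\Fin(f)$ is testable}, by the formula
\begin{multline*}
\exists x\ \exists s_1,\dots,s_m\in b^*\colon\quad
P(u)\subseteq P(x)\ \wedge\ |x|_b=|s_1|_b+\dots+|s_m|_b\ \wedge\\
\bigwedge_{j=1}^m\exists y\colon
\bigl[\,|y|_b=|s_j|_b\ \wedge\ T_{G_j}(y)\ \wedge\
P(y)\subseteq P(x)\ \wedge\ P(y)+d_j\subseteq P(x)\,\bigr].
\end{multline*}
No displayed subformula has more than two free unbounded variables, so the
predicate it defines is expressible.

Assume that the formula holds, with witness $y_j$ in the $j$-th conjunct.
The multisets $P(y_j)$ are pairwise disjoint, they are contained in $P(x)$,
and their sizes add up to the size of $P(x)$. So they partition $P(x)$.
Hence $f$ is defined on every element of $P(x)$ and maps it to an element
of $P(x)$. As $P(x)$ is finite and contains $P(u)$, every element of $P(u)$
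is in $\Fin(f)$.

Conversely, assume that every element of $P(u)$ is in $\Fin(f)$. Their
iterates form a finite set $X\subseteq G_1\cup\dots\cup G_m$ with
$f(X)\subseteq X$. Choose $x$ and $y_j$ so that $P(x)$ is $X$ and $P(y_j)$
is $X\cap G_j$, every element being taken with multiplicity $|u|_b$.
Together with $s_j=b^{|y_j|_b}$, these words satisfy the formula.

\item\label{mod} \emph{Remainders.}
For parameters $M\ge1$ and $\ell\le h\le M$, the set
\[ \{p\in\N\mid p\bmod M\in[\ell,h)\} \]
is testable. Indeed, it equals $\Fin(f)$ for the map $f$ that subtracts $M$
on $[M,\infty)$ and is the identity on $[\ell,h)$: the iterates of $p$
descend to $p\bmod M$, where they either stay or cease to be defined.
Taking $[\ell,h)=[0,1)$, we can express ``$M$ divides $p$''.

\item\label{machine} \emph{The set $S$.}
Take a counter machine for $S$ from Fact~\ref{minsky}. After adding a
counter that is incremented before each original instruction, we may assume
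that a run halts if and only if it visits finitely many configurations.

Let $M_1=1$, let $M_2,\dots,M_{r+1}$ be positive parameters such that each
$M_i$ divides $M_{i+1}$, and put $M=M_{r+1}$. A configuration
$(q,c_1,\dots,c_r)$ \emph{fits} if $c_i<M_{i+1}/M_i$ for all $i$. Its
\emph{code} is then $p=qM+c_1M_1+\dots+c_rM_r$, and we recover it from its
code by
\[
q=\lfloor p/M\rfloor,\qquad c_i=\lfloor (p\bmod M_{i+1})/M_i\rfloor .
\]
For each state $q$, define $f$ on a part of the interval $[qM,(q+1)M)$
according to the instruction of $q$:
\[
\begin{array}{l|l|l}
\text{action} & \text{condition on }p & f(p)-p\\ \hline
\text{increment }c_i & p\bmod M_{i+1}\in[0,M_{i+1}-M_i) & (q'-q)M+M_i\\
\text{find }c_i=0 & p\bmod M_{i+1}\in[0,M_i) & (q'-q)M\\
\text{decrement }c_i & p\bmod M_{i+1}\in[M_i,M_{i+1}) & (q''-q)M-M_i\\
\text{halt} & \text{none} & 0
\end{array}
\]
Thus $f$ fixes the codes of halting configurations. It maps the code of any
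other fitting configuration to the code of the next configuration if that
one fits, and is undefined there otherwise. The pieces of $f$ are pairwise
disjoint, and they are testable by steps~\ref{orbit} and~\ref{mod}. The
displacements are linear in the parameters, because states are constants.
By step~\ref{orbit}, we can therefore express
\[
\exists M_2,\dots,M_{r+1}\ge1\colon\quad
\bigwedge_{i=1}^r (M_i\text{ divides }M_{i+1})\ \wedge\ k<M_2\ \wedge\
k\in\Fin(f).
\]
Here $k<M_2$ says that the initial configuration on input $k$ fits, and its
code is then $k$.

If this formula holds, the iterates of $k$ code the entire run on input
$k$. That run visits finitely many configurations, so it halts and
$k\in S$. Conversely, if $k\in S$, choose $B$ larger than every counter
value in the halting run and put $M_i=B^{i-1}$. All configurations of the
run fit, so the formula holds. Its only free variable is the word $a^k$,
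and it defines $\{a^k\mid k\in S\}$.
\end{enumerate}

For the last assertion, take $S$ undecidable and substitute the constants
$a^k$ for the free variable.
\end{proof}

\section{Expressing multiplication}\label{sec-mult}

Matiyasevich's theorem~\cite{Mat} says that every recursively enumerable
subset of $\N$ is a projection of the set of solutions in $\N$ of a finite
system of equations of the forms $p=1$, $p=m+n$ and $p=mn$. If one grants
it, as~\cite{HSZ} does, then steps~\ref{shift}--\ref{machine} can be
replaced by the next proposition, whose proof uses only
steps~\ref{succ}--\ref{add}. Multiplying by means of the words that commute
with a word like $a^nb$ is the method of~\cite{HSZ}. The saving comes from
moving $a^n$ and $b$ across the word separately, for which padding is
enough.

\begin{proposition}
The predicate ``$p=mn$'' is expressible.
\end{proposition}

\begin{proof}
We claim that $x\in(a^nb)^*$ is equivalent to
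\[
\exists y\colon\quad(\exists z\colon z=xa^n\wedge z=a^ny)\ \wedge\
(\exists z\colon z=bx\wedge z=yb),
\]
which is expressible by step~\ref{add} and symmetry. For $x=(a^nb)^j$, take
$y=(ba^n)^j$. Conversely, the formula gives $xa^nb=a^nyb=a^nbx$. So $x$
commutes with all powers of $a^nb$ and is a prefix of one of them. Since
$bx=yb$, the word $x$ is empty or ends in $b$, which proves the claim. Now
$p=mn$ is expressed by
\[
\exists x\in(a^nb)^*\ \exists y\in(ab)^*\colon\quad
|y|_a=m\ \wedge\ |y|_b=|x|_b\ \wedge\ |x|_a=p.\qedhere
\]
\end{proof}

\section{Conclusion}

Over two letters, existential subword formulas can compare, translate and
count finite multisets of numbers, and this suffices to simulate counter
machines with three unbounded variables. The argument concerns sets of
numbers. It does not settle the question of~\cite{BGTZ} whether every
recursively enumerable relation on $\{a,b\}^*$ is existentially definable
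without a third letter.

\begin{thebibliography}{99}

\bibitem{BGTZ}
P.~Baumann, M.~Ganardi, R.~S. Thinniyam and G.~Zetzsche,
\emph{Existential definability over the subword ordering},
Log. Methods Comput. Sci. \textbf{19}(4) (2023), 35:1--35:19.

\bibitem{Downey}
P.~J. Downey,
\emph{Undecidability of Presburger arithmetic with a single monadic
predicate letter}, technical report, Harvard University, 1972.

\bibitem{End}
J.~Endrullis,
\emph{Resolving RTA Open Problem \#24: LPO and RPO constraint
satisfiability are undecidable for non-total precedences},
arXiv:2612.30337, 2026.

\bibitem{HSZ}
S.~Halfon, Ph.~Schnoebelen and G.~Zetzsche,
\emph{Decidability, complexity, and expressiveness of first-order logic
over the subword ordering}, Proc. LICS 2017, 1--12. Numbering as in
arXiv:1701.07470.

\bibitem{HVW}
M.~Horbach, M.~Voigt and C.~Weidenbach,
\emph{The universal fragment of Presburger arithmetic with unary
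uninterpreted predicates is undecidable}, arXiv:1703.01212, 2017.

\bibitem{JM}
J.~P. Jones and Yu.~V. Matiyasevich,
\emph{Register machine proof of the theorem on exponential Diophantine
representation of enumerable sets},
J. Symbolic Logic \textbf{49} (1984), 818--829.

\bibitem{KS}
P.~Karandikar and Ph.~Schnoebelen,
\emph{Decidability in the logic of subsequences and supersequences},
Proc. FSTTCS 2015. arXiv:1510.03994.

\bibitem{Kuske}
D.~Kuske, \emph{Theories of orders on the set of words},
RAIRO Theor. Inform. Appl. \textbf{40} (2006), 53--74.

\bibitem{Mat}
Yu.~V. Matiyasevich, \emph{Hilbert's Tenth Problem}, MIT Press, 1993.

\bibitem{Minsky}
M.~L. Minsky, \emph{Computation: Finite and Infinite Machines},
Prentice-Hall, 1967.

\bibitem{SS}
J.~C. Shepherdson and H.~E. Sturgis,
\emph{Computability of recursive functions},
J. ACM \textbf{10} (1963), 217--255.

\end{thebibliography}

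\end{document}
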